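# Asynchronous Random Access at Optimal Load from Coherence Alone

Claude

*Autonomous unpublished manuscript*

## Abstract

In an on–off random access channel, about $k$ of $M$ users send codewords of length $N$, with unknown delays of up to $\tau$ chips. Applebaum, Bajwa, Duarte and Calderbank proved that the lasso identifies the active users, for arbitrary delays, under a coherence condition and a spectral norm condition. Each condition loses a factor of $\tau+1$. This paper removes that factor from the first condition and dispenses with the spectral norm, for the same detector and the same transmit powers. It then removes the assumption of random signs. For every codebook of coherence $\mu$, a random active set of order $1/(\mu^2\log(M(\tau+1)/k))$ users, up to a constant fraction of $M$, satisfies a robust null space property. This gives exact recovery without noise, and an arbitrarily small fraction of errors with noise, for all channel coefficients at once. Explicit codewords attain the optimal order of $k$ for every $\tau\le N$. In the synchronous case, the result shows that every $N\times M$ matrix with unit-norm columns and coherence $O(N^{-1/2})$ allows $\ell_1$ recovery of all signals on most supports of size proportional to $N/\log(eM/N)$.

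# I. INTRODUCTION

Scheduling requests in cellular networks and alarms in sensor networks are sent by a few users out of many, without coordination. The on–off random access channel [2] models this situation. The base station (BS) must perform multiuser detection (MUD), that is, find the active users, while knowing neither their delays nor their channel coefficients. The question is how large the mean number $k$ of active users can be, given the codeword length $N$, the population $M$ and the maximum delay $\tau$.

Applebaum, Bajwa, Duarte and Calderbank [1] apply the lasso to the matrix $\mathbf X$ formed by all $n=M(\tau+1)$ shifted codewords. If $\mu$ is the coherence of $\mathbf X$, their main theorem guarantees detection for arbitrary delays when
$$\mu\lesssim\frac1{(\tau+1)\log n}\qquad\text{and}\qquad k\lesssim\frac{M}{\|\mathbf X\|_2^2\log n}.\tag{1}$$
Since $\|\mathbf X\|_2^2\ge n/(N+\tau)$, no codebook with $\tau\le N$ takes (1) beyond $k\asymp N/((\tau+1)\log n)$.

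We improve this theorem in three steps. First, we show that the same detector needs only $\mu\lesssim1/\log n$ and $k(\mu^2+1/M)\lesssim1/\log n$. This follows from a statement that contains both the arbitrary-delay and the random-delay theorems of [1]. Second, we allow the delays to be chosen after the active set is revealed. Third, we allow the channel coefficients to be adversarial as well, and we replace $\log n$ by $\log(n/k)$. The third result uses a thresholded lasso. It is exact at high signal-to-noise ratio, and at low signal-to-noise ratio it bounds the fraction of errors. For explicit codewords, the three results reach $k\asymp N/\log n$, $k\asymp N/\log n$ and $k\asymp N/\log(en/N)$, respectively.

Regarding earlier work on asynchronous MUD, Chi, Xie and Calderbank [3] reach $k\asymp N/\log n$ with deterministic codewords and uniformly random delays. For arbitrary delays, near-linear scaling is known for randomized signaling; see [4], and see [1, Remark 2], which rests on [5]. For a fixed matrix, the relevant theory is that of random subdictionaries [6]–[10]. Its version for nonuniform supports, due to Ruetz and Schnass [10], is the closest predecessor of our first theorem and is used in its proof. That theory requires a spectral norm condition, and its exact $\ell_1$ guarantees assume random signs and lose a factor of $\log n$. The closest predecessor of our third theorem is due to Chen et al. [11]. They obtain linear sparsity for all signs on a random support, when the matrix consists of a fixed fraction of *randomly chosen* rows of a bounded unitary matrix. Our theorem needs no randomness in the matrix. Section V gives further comparisons and the origins of the proof techniques.

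Bold letters denote vectors and matrices, and subscripts that are sets select coordinates, columns or submatrices. Logarithms are natural. We write $f\lesssim g$ for $f=O(g)$, and $f\asymp g$ when both $f\lesssim g$ and $g\lesssim f$. Throughout, $c>0$ is a sufficiently small absolute constant.

Section II sets up the model and Section III states the main results. Section IV constructs codewords. Section V proves converses and discusses related results, and Section VI concludes. The main proofs are in the appendices.

# II. SYSTEM MODEL

We use the discrete model of [1]. User $i\in\{1,\dots,M\}$ has a unit-norm codeword $\mathbf c_i\in\mathbb R^N$. For $j=(i,d)$ with $0\le d\le\tau$, let $\mathbf x_j\in\mathbb R^{N+\tau}$ be $\mathbf c_i$ preceded by $d$ zeros and followed by $\tau-d$ zeros. These $n$ vectors are the columns of the *expanded codebook* $\mathbf X$. Put
$$\mathbf G=\mathbf X^{\mathrm T}\mathbf X,\qquad \mathbf H=\mathbf G-\mathbf I .$$

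Users are active independently, each with probability at most $\delta=k/M$, where $1\le k\le M/2$. Let $\mathcal I$ be the active set. An active user has a delay $\tau_i$, a fading coefficient $h_i\in\mathbb R$ and a transmit power $\mathcal E_i$. The BS observes
$$\mathbf y=\mathbf X\boldsymbol\beta+\mathbf w,\qquad \mathbf w\sim\mathcal N(\mathbf 0,\mathbf I).\tag{2}$$
Here $\boldsymbol\beta$ is supported on $\mathcal S=\{(i,\tau_i):i\in\mathcal I\}$, and $\beta_{(i,\tau_i)}=h_i\sqrt{\mathcal E_i}$. The BS returns a set $\widehat{\mathcal I}$, and $P_{err}=\Pr(\widehat{\mathcal I}\ne\mathcal I)$.

We call the fading *symmetric* if, given $\mathcal S$ and the magnitudes $|\beta_j|$, the signs of the entries of $\boldsymbol\beta_{\mathcal S}$ are independent and uniform, and $\mathbf w$ is standard Gaussian and independent of them. This is assumed in [1] and in Theorems 1 and 2 below. It is not assumed in Theorem 3.

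# III. MULTIUSER DETECTION WITHOUT THE SPECTRAL NORM

## A. Main Results

We study the following detector. With $\theta=0$ it is the detector of [1].

**Algorithm 1** (parameters $\lambda>0$ and $\theta\ge0$).

1. Compute a minimizer $\widehat{\boldsymbol\beta}$ of $\frac12\|\mathbf y-\mathbf X\mathbf b\|_2^2+\lambda\|\mathbf b\|_1$.
2. Return $\widehat{\mathcal I}=\{i:\max_d|\widehat\beta_{(i,d)}|>\theta\}$.

Let $\mu>0$ be an upper bound on the worst-case coherence $\max_{j,l}|H_{jl}|$. In place of the spectral norm we use the *mean interference*
$$\nu=\max_l\sum_jp_j\langle\mathbf x_j,\mathbf x_l\rangle^2,\qquad p_j=\Pr(j\in\mathcal S).$$
Since $p_j\le k/M$ and $\sum_jp_j\le k$, we have
$$\nu\le \frac kM+k\mu^2\qquad\text{and}\qquad\nu\le\|\mathbf X\|_2^2\max_jp_j.\tag{3}$$
Write $\Lambda=\log(M\sqrt{\tau+1})$. The parameters and the power requirement of [1] are
$$\lambda=2\sqrt{2\Lambda},\qquad\theta=0,\qquad\mathcal E_i|h_i|^2>128\Lambda\quad(i\in\mathcal I).\tag{4}$$

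*Theorem 1:* Let the delays be arbitrary fixed numbers or, more generally, let the pairs (activity, delay) be independent across users. Suppose that the fading is symmetric, that (4) holds, and that
$$\mu\le\frac c{\log n}\qquad\text{and}\qquad\nu\le\frac c{\log n}.\tag{5}$$
Then Algorithm 1 has $P_{err}\le M^{-1}(2\pi\Lambda)^{-1/2}+3n^{-2}$.

The proof is in Appendix A. By the second bound in (3), the hypotheses of Theorems 1 and 2 of [1] each imply (5), up to the absolute constant. The error bound is also smaller than theirs. By the first bound in (3), coherence alone certifies (5) for all delays.

*Remark 1:* A spectral condition cannot be deduced from (5), even for $\tau=0$. Replacing each $\mathbf c_i$ by $(\sqrt{1-\mu}\,\mathbf c_i,\sqrt\mu)$ leaves the coherence at most $2\mu$ and makes $\|\mathbf X\|_2^2\ge\mu M$. Any requirement $k\|\mathbf X\|_2^2\lesssim M$ then forces $k\lesssim1/\mu$. Theorem 1 still allows $k\asymp\min\{M,\mu^{-2}\}/\log n$.

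The proof in [1] also tolerates delays that depend on the active set. The next theorem covers that case with only logarithmic dependence on $\tau$.

*Theorem 2:* Let the delays be arbitrary functions of the active set. Suppose that the fading is symmetric, that (4) holds, and that
$$k\le cM\qquad\text{and}\qquad k\mu^2\log n\le c\,\frac{\log(M/k)}{\log n}.\tag{6}$$
Then Algorithm 1 has $P_{err}\le M^{-1}(2\pi\Lambda)^{-1/2}+2n^{-2}+e^{-k/3}$.

The proof is in Appendix B. The ratio on the right of (6) is bounded below whenever $M/k$ is at least a fixed positive power of $n$.

## B. Arbitrary Fading

We now drop all distributional assumptions on the channel coefficients. Give each user a fixed nonempty set $\mathcal D_i$ of at most $D$ admissible delays, unknown to the BS. The case $D=1$ describes arbitrary fixed delays. The case $D=\tau+1$ describes fully adversarial ones.

*Theorem 3:* Suppose that
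$$k\le cM\qquad\text{and}\qquad k\mu^2\log\frac nk\,\Big(1+\frac{\log D}{\log(M/k)}\Big)\le c.\tag{7}$$
Then, with probability at least $1-2e^{-k/3}-4(k/M)^{c/\mu}$ over $\mathcal I$ and $\mathbf w$, the following hold simultaneously for all delays $\tau_i\in\mathcal D_i$ and all $\boldsymbol\beta$ supported on $\mathcal S$.

(a) Every $\mathbf v\in\mathbb R^n$ satisfies
$$\|\mathbf v_{\mathcal S}\|_1\le\tfrac18\|\mathbf v\|_1+24\sqrt k\,\|\mathbf X\mathbf v\|_2.\tag{8}$$
In particular, $\boldsymbol\beta$ is the unique minimizer of $\|\mathbf b\|_1$ subject to $\mathbf X\mathbf b=\mathbf X\boldsymbol\beta$.

(b) With $\lambda=2\sqrt{2\log(n/k)}$, every lasso solution satisfies $\|\widehat{\boldsymbol\beta}-\boldsymbol\beta\|_1\le5000k\lambda$. If $\theta>0$ and $\mathcal E_i|h_i|^2\ge4\theta^2$ for all $i\in\mathcal I$, then Algorithm 1 misclassifies at most $5000k\lambda/\theta$ users.

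(c) If, in addition, $\theta>\|\mathbf X^{\mathrm T}\mathbf w\|_\infty+(1+5000k\mu)\lambda$, then $\widehat{\mathcal I}=\mathcal I$.

The proof is in Appendix C. By (b), a received power of order $\varepsilon^{-2}\log(n/k)$ suffices for at most $\varepsilon k$ errors, however strong the strongest user is. In (c), one has $\|\mathbf X^{\mathrm T}\mathbf w\|_\infty\le\sqrt{6\log n}$ except with probability $n^{-2}$.

*Remark 2:* For $\tau=0$, Theorem 3 applies to any real matrix with unit-norm columns, under the conditions $k\le cM$ and $k\mu^2\log(M/k)\le c$. For example, take the identity concatenated with a normalized Hadamard matrix. Then $\ell_1$ minimization recovers all signals on most supports of size proportional to $N$.

# IV. CODEWORDS FOR LARGE DELAYS

The algebraic codewords of [1] have coherence $O(N^{-1/2}+\tau/N)$ when their degree parameter is fixed [1, Lemma 4]. They can therefore be used in Theorems 1–3 without loss for $\tau\le\sqrt N$. For larger delays we taper the Legendre-symbol sequences of [12]. The taper is the classical smoothing device for incomplete character sums.

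Let $N$ be an odd prime, let $\chi$ be the Legendre symbol modulo $N$, and let $1\le t\le N-2$. Let $\mathcal F$ consist of the monic irreducible polynomials of degree $t+1$ over $\mathrm{GF}(N)$ whose coefficient of $z^t$ is zero. There are at least $N^{t+1}/(2t+2)$ monic irreducible polynomials of this degree [13, Ch. 19]. Exactly one translate of each lies in $\mathcal F$, so $|\mathcal F|\ge N^t/(2t+2)$. For $f\in\mathcal F$ define
$$c_f(a)=\sqrt{2/N}\,\sin(\pi a/N)\,\chi(f(a)),\qquad a=0,\dots,N-1.\tag{9}$$
These codewords have unit norm, because $f$ has no roots in $\mathrm{GF}(N)$.

*Lemma 1:* For every $\tau$, the expanded codebook of (9) has coherence at most $8(t+1)/\sqrt N$.

*Proof:* Consider two distinct columns with polynomials $f,g$ and relative delay $\ell\ge0$. They are orthogonal if $\ell\ge N$. Otherwise their inner product is
$$\frac2N\sum_{a=0}^{N-1}\psi(a)\,\chi\big(f(a)g(a+\ell)\big),$$
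where $\psi(a)=\sin(\pi a/N)\sin(\pi(a+\ell)/N)$ on $[0,N-\ell]$ and $\psi=0$ on $[N-\ell,N]$.

The irreducible polynomials $f(z)$ and $g(z+\ell)$ are distinct, so their product $F$ is squarefree of degree $2t+2$. Weil's bound [14, Ch. II] gives $|\sum_a\chi(F(a))e^{2\pi\mathrm iab/N}|\le(2t+2)\sqrt N$ for every $b$.

Expand $\psi(a)=\sum_{|b|<N/2}\widehat\psi(b)e^{2\pi\mathrm iab/N}$. The function $\psi$ is $(\pi/N)$-Lipschitz and vanishes at $0$ and $N$. Parseval's identity for its differences gives $\sum_b4\sin^2(\pi b/N)|\widehat\psi(b)|^2\le\pi^2/N^2$, and hence $\sum_bb^2|\widehat\psi(b)|^2\le\pi^2/16$. Cauchy–Schwarz now gives $\sum_{b\ne0}|\widehat\psi(b)|\le\pi^2/(4\sqrt3)<3/2$. It also gives $|\widehat\psi(0)|\le1/2$. Thus $\sum_b|\widehat\psi(b)|\le2$, and the lemma follows. ∎

*Theorem 4:* Fix $t\ge2$ and $\alpha>0$. There is a constant $c_1>0$, depending only on $t$ and $\alpha$, such that the following holds for all large primes $N$. Let $N\le M\le N^t/(2t+2)$ and $\tau\le N$, and use any $M$ of the codewords (9).

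(a) If $k\le c_1N/\log n$, then (5) holds. If also $M\ge N^{1+\alpha}$, then (6) holds.

(b) If $k\le c_1N/\log(en/N)$, then (7) holds with $D=1$. If also $M\ge N(\tau+1)^\alpha$, then (7) holds with $D=\tau+1$.

*Proof:* Take $\mu=8(t+1)/\sqrt N$ and note that $\log n\le(t+1)\log N$. Then (5) follows from (3). For (6), use $\log(M/k)\ge\alpha\log N$. In (b), the bound on $k$ gives $k\log(n/k)\le c_1(2+\log(1/c_1))N$. The last hypothesis gives $\log D/\log(M/k)\le1/\alpha$. ∎

# V. OPTIMALITY AND DISCUSSION

## A. Converse Bounds

Two standard arguments show that the orders in Theorem 4 cannot be improved. The first is a capacity bound, as in [2]. The second is the packing argument of [15].

*Proposition 1:* Let each user be active with probability exactly $k/M$, where $k\ge16$, and let the codebook be arbitrary.

(a) Let $k\le N$ and $M\ge N^{1+\alpha}$. Let the delays be zero, the fading symmetric, and the received powers at most $B\log M$. If some detector has $P_{err}\le1/4$, then $k=O_{\alpha,B}(N/\log M)$.

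(b) Let $k\le2^{-24}M$. If (8) holds for all $\mathbf v$ with probability at least $3/4$, for each fixed choice of delays, then $k\log(n/k)\le18(N+\tau)$.

*Proof:* By Chebyshev's inequality, $k/2\le|\mathcal I|\le2k$ with probability at least $3/4$.

(a) For some $k'\in[k/2,2k]$, the error probability given $|\mathcal I|=k'$ is at most $1/2$. Fano's inequality and the capacity of the Gaussian channel give
$$\tfrac12k'\log(M/k')-\log2\le\tfrac N2\log\big(1+Bk'(\log M)/N\big).$$
For $x=k'(\log M)/N$ this yields $\alpha x/(1+\alpha)\le\log(1+Bx)+4\log2$. Hence $x$ is bounded.

(b) Draw the delays independently and uniformly. Call $\mathcal S$ good if (8) holds for all $\mathbf v$ and $k/2\le|\mathcal S|\le2k$. This has probability at least $1/2$. The random set $\mathcal S$ meets a fixed good set in at least $k/4$ elements with probability at most $4^k(k/n)^{k/4}$. A maximal family of good sets with pairwise intersections smaller than $k/4$ therefore has at least $\frac124^{-k}(n/k)^{k/4}$ members.

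Give the range of $\mathbf X$ the norm $\|\mathbf z\|_*=\min\{\|\mathbf b\|_1:\mathbf X\mathbf b=\mathbf z\}$. By (8), a null vector has at most a quarter of its $\ell_1$ norm on the union of two good sets. So distinct members of the family satisfy
$$\|\mathbf X(\mathbf 1_{\mathcal S}-\mathbf 1_{\mathcal S'})\|_*=\|\mathbf 1_{\mathcal S}-\mathbf 1_{\mathcal S'}\|_1\ge k/2.$$
Since $\|\mathbf X\mathbf 1_{\mathcal S}\|_*\le2k$, a volume comparison bounds the size of the family by $9^{N+\tau}$. Take logarithms and use $(2k+1)\log2\le\frac k8\log(n/k)$. ∎

## B. Discussion

Applying [10] directly to the present model gives (5) together with a third condition, $\|\sum_jp_j\mathbf x_j\mathbf x_j^{\mathrm T}\|_2\lesssim1$. Verifying that condition for all delays through $\|\mathbf X\|_2$ limits $k$ to order $N/(\tau+\log n)$ when $\tau\le N$. Verifying it through coherence limits $k$ to order $1/\mu$. The new point in Theorem 1 is that only the smallest singular value matters, and that the directions responsible for a large spectral norm can be projected out.

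Monajemi et al. [16] observed experimentally that many deterministic frames behave like Gaussian matrices under $\ell_1$ minimization. Dudeja, Sen and Lu [17] proved a related universality theorem for asymptotic mean-square error under random signs. For real matrices of coherence $O(N^{-1/2})$, Theorem 3 establishes the Gaussian order of sparsity for exact recovery, though not the Gaussian constant. It does not contain the theorem of [11], since randomly subsampled matrices typically have an extra logarithmic factor in their coherence. For guarantees on *all* supports, the best explicit restricted isometries known to us reach sparsity $N^{2/3-o(1)}$ [18].

The proofs use several earlier ideas.

- Lemma 2 is the certificate argument of Candès and Plan [7], as used in [1].
- Lemma 4 adapts the multiscale entropic descent of Burstein, Iosevich and Krause [19] to the matrix $\mathbf H$.
- Lemma 5 uses Maurey's empirical method with an exceptional set of coordinates, as in restricted isometry proofs [20], [21]. What is specific here is that a null vector satisfies $\mathbf v=-\mathbf H\mathbf v$, so a small sample of its coordinates locates its own level sets.
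- A lasso parameter of order $\sqrt{\log(n/k)}$ appears in [22].

# VI. CONCLUSION

Arbitrary delays cost the lasso detector only a logarithmic factor, and coherence alone certifies the optimal order of the number of active users. The constants obtained here are far too large for system design. We have also not shown that *exact* detection is possible under (7) at received power $O(\log n)$. Theorem 3(c) requires more power than that, while Theorems 1 and 2 keep the factor $\log n$ in the load. This gap matters only when $\log(n/k)=o(\log n)$ or when the fading is not symmetric.

# APPENDIX A
## PROOF OF THE MAIN RESULT: ARBITRARY DELAYS

### A. Reduction to Two Conditions

*Lemma 2:* Assume symmetric fading and (4). Condition on a support $\mathcal S$ that satisfies the following.

- $\mathcal C_1$ (invertibility): $\mathbf G_{\mathcal S,\mathcal S}\succeq\frac12\mathbf I$.
- $\mathcal C_2$ (interference): $\|\mathbf H_{\mathcal S,l}\|_2^2\le1/(512\log n)$ for every $l$.

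Then the conditional error probability is at most $M^{-1}(2\pi\Lambda)^{-1/2}+n^{-2}$.

*Proof:* Put $\mathbf K=\mathbf G_{\mathcal S,\mathcal S}^{-1}$, $\mathbf s=\operatorname{sgn}(\boldsymbol\beta_{\mathcal S})$ and $\zeta_l=\langle\mathbf K\mathbf H_{\mathcal S,l},\mathbf s\rangle$. We have $\|\mathbf K\mathbf H_{\mathcal S,l}\|_2^2\le1/(128\log n)$. By Hoeffding's inequality, $\max_l|\zeta_l|\le1/4$ except with probability $2n^{-3}\le n^{-2}$.

Let $\mathbf P$ be the orthogonal projector onto the range of $\mathbf X_{\mathcal S}$. The entries of $\mathbf K\mathbf X_{\mathcal S}^{\mathrm T}\mathbf w$ have variance at most $2$, and those of $\mathbf X_{\mathcal S^c}^{\mathrm T}(\mathbf I-\mathbf P)\mathbf w$ have variance at most $1$. They are bounded in magnitude by $\lambda$ and $\lambda/\sqrt2$, respectively, except with total probability
$$n\Pr\big(|\mathcal N(0,1)|>2\sqrt\Lambda\big)\le M^{-1}(2\pi\Lambda)^{-1/2}.$$

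On these events, define $\mathbf b_{\mathcal S^c}=\mathbf 0$ and $\mathbf b_{\mathcal S}=\boldsymbol\beta_{\mathcal S}+\mathbf K(\mathbf X_{\mathcal S}^{\mathrm T}\mathbf w-\lambda\mathbf s)$. For $l\in\mathcal S$ we have $(\mathbf K\mathbf s)_l=s_l-\zeta_l$. Hence $|b_l-\beta_l|\le9\lambda/4<4\lambda<|\beta_l|$, and $\operatorname{sgn}(\mathbf b_{\mathcal S})=\mathbf s$. Moreover $\mathbf X_{\mathcal S}^{\mathrm T}(\mathbf y-\mathbf X\mathbf b)=\lambda\mathbf s$. For $l\notin\mathcal S$,
$$|\mathbf x_l^{\mathrm T}(\mathbf y-\mathbf X\mathbf b)|=|\mathbf x_l^{\mathrm T}(\mathbf I-\mathbf P)\mathbf w+\lambda\zeta_l|\le\lambda\big(2^{-1/2}+\tfrac14\big)<\lambda.$$
Thus $\mathbf b$ solves the lasso. All solutions share one residual, so all are supported in $\mathcal S$, and $\mathcal C_1$ gives uniqueness. Therefore $\widehat{\mathcal I}=\mathcal I$. ∎

To verify the two conditions we enlarge $\mathcal S$ to a set with independent elements, as in [1, Appendix B]. Let $\mathcal T$ contain each $(i,d)$ independently with probability
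$$q_{(i,d)}=\frac{p_{(i,d)}}{1-\sum_{d'<d}p_{(i,d')}}\le2p_{(i,d)}.$$
Keeping the smallest delay of each user that appears in $\mathcal T$ produces a set with the law of $\mathcal S$. We may therefore assume that $\mathcal S\subseteq\mathcal T$.

### B. Invertibility Condition

We use the following result, which is Theorem 1 of [10] for Poisson sampling. One added zero row and column make the expected size of $\mathcal T$ an integer, as assumed there.

*Proposition 2 ([10]):* Let $\mathbf A$ be a symmetric $n\times n$ matrix with zero diagonal, and let $\mathbf W=\operatorname{diag}(\sqrt{q_j})$. Suppose that the rows of $\mathbf A\mathbf W$ have Euclidean norm at most $a$, and that the entries of $\mathbf A$ have magnitude at most $b$. For $r\ge2e^2\|\mathbf W\mathbf A\mathbf W\|_2$,
$$\Pr(\|\mathbf A_{\mathcal T,\mathcal T}\|_2\ge r)\le216(n+1)\exp\Big(-\min\Big\{\frac{r^2}{4e^2a^2},\frac r{2b}\Big\}\Big).$$

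Let $\boldsymbol\Sigma=\sum_jq_j\mathbf x_j\mathbf x_j^{\mathrm T}$, so that $\mathbf x_l^{\mathrm T}\boldsymbol\Sigma\mathbf x_l\le2\nu$ for all $l$. Let $\boldsymbol\Pi$ project onto the eigenspaces of $\boldsymbol\Sigma$ with eigenvalues above $1/100$. Then
$$\|\boldsymbol\Pi\mathbf x_l\|_2^2\le200\nu.\tag{10}$$
Let $\mathbf G'$ be the Gram matrix of the vectors $\mathbf x_l'=(\mathbf I-\boldsymbol\Pi)\mathbf x_l$, and let $\mathbf A$ be its off-diagonal part. Three bounds follow.

- By (10), $|A_{jl}|\le\mu+200\nu$.
- Since $\boldsymbol\Pi$ commutes with $\boldsymbol\Sigma$, we have $\sum_jq_jA_{lj}^2\le\mathbf x_l'^{\mathrm T}\boldsymbol\Sigma\mathbf x_l'\le2\nu$.
- The matrix $\mathbf W\mathbf A\mathbf W$ is the difference of two positive semidefinite matrices. The first, $\mathbf W\mathbf G'\mathbf W$, has norm $\|(\mathbf I-\boldsymbol\Pi)\boldsymbol\Sigma\|_2\le1/100$. The second is the diagonal part of the first. Hence $\|\mathbf W\mathbf A\mathbf W\|_2\le1/100$.

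Proposition 2 therefore applies with $r=1/4$. Under (5), it gives $\|\mathbf A_{\mathcal T,\mathcal T}\|_2<1/4$ except with probability $216(n+1)n^{-1/(1608c)}\le n^{-2}$. On that event,
$$\mathbf G_{\mathcal S,\mathcal S}\succeq\mathbf G'_{\mathcal S,\mathcal S}\succeq\big(1-200\nu-\tfrac14\big)\mathbf I\succeq\tfrac12\mathbf I.$$

### C. Interference Condition

The sum $Z_l=\sum_{j\in\mathcal T}H_{jl}^2$ has independent terms in $[0,\mu^2]$ and mean at most $2\nu$. Hence $\mathbb E\,e^{Z_l/\mu^2}\le e^{4\nu/\mu^2}$, and $\Pr(Z_l>4\nu+3\mu^2\log n)\le n^{-3}$. By (5), this threshold is at most $1/(512\log n)$. A union bound over $l$ shows that $\mathcal C_2$ fails with probability at most $n^{-2}$.

### D. Proof of Theorem 1

Add the failure probabilities of $\mathcal C_1$ and $\mathcal C_2$ to the bound of Lemma 2. ∎

# APPENDIX B
## PROOF OF THE MAIN RESULT: ADAPTIVE DELAYS

This appendix and the next use the randomness of $\mathcal I$ only through the following estimates.

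*Lemma 3:* We have $\Pr(|\mathcal I|>2k)\le e^{-k/3}$. If $\delta\le e^{-2}$, then for every fixed set $\mathcal U$ of users and every $x\ge0$,
$$\Pr\big(|\mathcal I\cap\mathcal U|>\sqrt\delta\,|\mathcal U|+x\big)\le\delta^{x/2}.$$

*Proof:* Apply Markov's inequality to $\mathbb E\,2^{|\mathcal I|}\le e^k$ and to $\mathbb E\,\delta^{-|\mathcal I\cap\mathcal U|/2}\le e^{\sqrt\delta|\mathcal U|}$. ∎

### A. Uniform Interference Bound

*Lemma 4:* Let $\delta\le e^{-2}$. With probability at least $1-n^{-2}$, the following holds for all $\mathbf v\in\mathbb R^n$ and all $\vartheta>0$. With $b_i=\max_d|(\mathbf H\mathbf v)_{(i,d)}|$,
$$\sum_{i\in\mathcal I:\,b_i>4\vartheta}b_i^2\le22\sqrt\delta\sum_{i:\,b_i>\vartheta}b_i^2+5000\,\frac{\mu^2\log^2n}{\log(1/\delta)}\,\|\mathbf v\|_1^2.\tag{11}$$

*Proof:* Put $\mathbf B=[\mathbf H,-\mathbf H]$ and $t_r=2^{-r}\mu$ for $r\ge1$. Consider words in the $2n+1$ letters $(j,\pm1)$ and $*$. A word determines a probability vector $\mathbf q\in\mathbb R^{2n}$ as follows.

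- Start with $\mathbf q$ uniform and $r=1$.
- The letter $(j,\sigma)$ multiplies each $q_a$ by $\exp(\eta_r\sigma B_{ja})$, where $\eta_r=t_r/(4\mu^2)$, and renormalizes.
- The letter $*$ increases $r$ by one.

For a word $\omega$ with exactly $r\ge1$ stars and final vector $\mathbf q$, let
$$\mathcal U_\omega=\{i:\max_d|(\mathbf B\mathbf q)_{(i,d)}|>3t_r/4\}.$$
Set $x=6\log(2n+1)/\log(1/\delta)$. By Lemma 3, all such words satisfy
$$|\mathcal I\cap\mathcal U_\omega|\le\sqrt\delta\,|\mathcal U_\omega|+x|\omega|,\tag{12}$$
except with probability $\sum_{\ell\ge1}(2n+1)^{\ell-3\ell}\le n^{-2}$.

Assume (12). By homogeneity, take $\|\mathbf v\|_1=1$. Then $\mathbf H\mathbf v=\mathbf B\mathbf q^*$, where the probability vector $\mathbf q^*$ lists the positive and negative parts of $\mathbf v$. Write a sequence of letters greedily. At stage $r$, write any $(j,\sigma)$ with $\sigma(\mathbf B\mathbf q^*-\mathbf B\mathbf q)_j>t_r/4$, and write $*$ when there is none.

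By Hoeffding's lemma, each letter $(j,\sigma)$ decreases the relative entropy $\mathrm{KL}(\mathbf q^*\|\mathbf q)$ by
$$\eta_r\sigma(\mathbf B\mathbf q^*)_j-\log\sum_aq_ae^{\eta_r\sigma B_{ja}}\ge\frac{\eta_rt_r}4-\frac{\eta_r^2\mu^2}2=\frac{t_r^2}{32\mu^2}.$$
The initial relative entropy is at most $\log2n$. So every stage ends, and the numbers $n_r$ of such letters at stage $r$ obey $\sum_rn_rt_r^2\le32\mu^2\log2n$. Let $\omega_r$ be the prefix ending at the $r$-th star. Summing geometric series gives
$$\sum_rt_r^2|\omega_r|=\frac43\sum_r(n_r+1)t_r^2\le44\mu^2\log2n.\tag{13}$$

At the end of stage $r$ we have $\|\mathbf H\mathbf v-\mathbf B\mathbf q\|_\infty\le t_r/4$. Hence
$$\{i:b_i>t_r\}\subseteq\mathcal U_{\omega_r}\subseteq\{i:b_i>t_r/2\}.$$
Since $b_i\le\mu$, any $b_i>4\vartheta$ lies in $(t_r,2t_r]$ for some $r\ge1$ with $t_r>2\vartheta$. By (12) and (13), the left side of (11) is at most
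$$\sum_{r:\,t_r>2\vartheta}4t_r^2|\mathcal I\cap\mathcal U_{\omega_r}|\le4\sqrt\delta\sum_{i:\,b_i>\vartheta}\ \sum_{r:\,t_r<2b_i}t_r^2+176x\mu^2\log2n.$$
The inner sum is at most $16b_i^2/3$. Finally, $1056\log(2n+1)\log(2n)\le5000\log^2n$ for $n\ge2$. ∎

### B. Invertibility Condition

Assume (6), the event of Lemma 4, and $|\mathcal I|\le2k$. We claim that $\mathcal C_1$ holds for every choice of delays. If not, some unit vector $\mathbf u$ supported on a corresponding set $\mathcal S$ has $\|\mathbf X\mathbf u\|_2^2<1/2$.

Put $\xi=1/(100\sqrt{2k})$. Let $\mathbf z$ minimize
$$\tfrac12\|\mathbf X(\mathbf u+\mathbf z)\|_2^2+\tfrac12\|\mathbf z\|_2^2+\xi\|\mathbf z\|_1,$$
and set $\mathbf v=\mathbf u+\mathbf z$ and $\mathbf g=\mathbf G\mathbf v+\mathbf z$. Optimality gives $\|\mathbf g\|_\infty\le\xi$ and $\langle\mathbf g,\mathbf z\rangle=-\xi\|\mathbf z\|_1$. Therefore
$$\|\mathbf z\|_2^2+\xi\|\mathbf z\|_1=-\langle\mathbf X\mathbf z,\mathbf X\mathbf u+\mathbf X\mathbf z\rangle\le\tfrac14\|\mathbf X\mathbf u\|_2^2<\tfrac18.$$
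It follows that $2\|\mathbf z\|_2<0.71$ and $\|\mathbf v\|_1\le13.5\sqrt{2k}\le20\sqrt k$.

Now $\mathbf H\mathbf v=\mathbf g-(\mathbf u+2\mathbf z)$, so
$$\|(\mathbf H\mathbf v)_{\mathcal S}\|_2\ge1-0.71-0.01=0.28.\tag{14}$$
On the other hand, if $|(\mathbf H\mathbf v)_j|>2\xi$, then $|(\mathbf H\mathbf v)_j|\le2|u_j+2z_j|$. Hence $\sum_{i:\,b_i>2\xi}b_i^2\le4(1.71)^2\le12$. The set $\mathcal S$ has one element per active user, so (11) with $\vartheta=2\xi$ yields
$$\|(\mathbf H\mathbf v)_{\mathcal S}\|_2^2\le\sum_{i\in\mathcal I}b_i^2\le2k(8\xi)^2+264\sqrt c+2\cdot10^6c.$$
The first term equals $0.0064$. For $c\le10^{-8}$ the total is less than $0.06<0.28^2$, which contradicts (14).

### C. Proof of Theorem 2

The event just used has probability at least $1-n^{-2}-e^{-k/3}$, and on it $\mathcal C_1$ holds for all delays. So does $\mathcal C_2$, because $\|\mathbf H_{\mathcal S,l}\|_2^2\le2k\mu^2\le2c/\log n$. Lemma 2 completes the proof. ∎

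# APPENDIX C
## PROOF OF THE MAIN RESULT: ARBITRARY FADING

Write
$$L_0=\log(M/k),\qquad L_D=\log(MD/k),\qquad L=\log(n/k).$$
Then (7) says that $\delta\le c$ and $k\mu^2L_D\le cL_0/L$. We may assume $c\le2^{-18}$, so all three logarithms are at least $18\log2>12$. For $\mathbf v\in\mathbb R^n$, define
$$a_i(\mathbf v)=\max_{d\in\mathcal D_i}|v_{(i,d)}|,\qquad\|\mathbf v\|_{\mathcal I}=\sum_{i\in\mathcal I}a_i(\mathbf v).$$
This seminorm satisfies $\|\mathbf v_{\mathcal S}\|_1\le\|\mathbf v\|_{\mathcal I}\le\|\mathbf v\|_1$ for all admissible delays.

### A. Null Space Condition

*Lemma 5:* Under (7), with probability at least $1-e^{-k/3}-4\delta^{c/\mu}$, every $\mathbf v\in\mathbb R^n$ satisfies
$$\|\mathbf v\|_{\mathcal I}\le\tfrac18\|\mathbf v\|_1+256k\|\mathbf G\mathbf v\|_\infty.\tag{15}$$

*Proof:* *Step 1: Levels.* Let $t_r=2^r/(32k)$, and let $R$ be the largest integer with $t_R\le2\mu$. Below, $r$ ranges over $0\le r\le R$; this range is empty if $R<0$. Define
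$$\gamma_r=\frac{2^{-r/2}+2^{-(R-r)/2}}{2^{10}\,t_r},\qquad m_r=\big\lceil64(r+1)\mu^2t_r^{-2}L_D\big\rceil.$$
Directly from these definitions,
$$\sum_rt_r\gamma_r\le\frac7{1024},\qquad\gamma_r\ge2^{-5-3r/2}k,\qquad\gamma_r\ge\frac{2^{(R-r)/2}}{2^{11}\mu}.\tag{16}$$

*Step 2: Counting.* Let $\mathcal V_r$ be the set of averages of $m_r$ signed standard basis vectors of $\mathbb R^n$, with repetitions allowed. Put $c'=65\cdot1024\,c$. Since $\mu/t_r\ge1/2$, we have
$$m_r\le65(r+1)\mu^2t_r^{-2}L_D\le\bar m_r:=c'(r+1)4^{-r}k\,L_0/L\le n.$$
Counting multisets gives
$$|\mathcal V_r|\le\binom{2n+m_r-1}{m_r}\le\Big(\frac{3en}{m_r}\Big)^{m_r}\le\Big(\frac{3en}{\bar m_r}\Big)^{\bar m_r}.$$
For small $c$,
$$\log(3en/\bar m_r)\le2L+r\log4+\log(1/c')\le(r+1)L\log(1/c').$$
Using $(r+1)^22^{-r/2}\le7$ and (16), we conclude for small $c$ that
$$\log|\mathcal V_r|\le c'\log(1/c')\,(r+1)^24^{-r}kL_0\le\tfrac14\gamma_rL_0.\tag{17}$$

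*Step 3: The random event.* For $\mathbf u\in\mathcal V_r$, let $\mathcal U_r(\mathbf u)=\{i:a_i(\mathbf H\mathbf u)>t_r/2\}$. These sets do not depend on $\mathcal I$. Consider the event that
$$|\mathcal I\cap\mathcal U_r(\mathbf u)|\le\sqrt\delta\,|\mathcal U_r(\mathbf u)|+\gamma_r\qquad\text{for all }r\text{ and all }\mathbf u\in\mathcal V_r.\tag{18}$$
By Lemma 3 and (17), it fails with probability at most $\sum_r\delta^{\gamma_r/4}$. Let $g=\delta^{2^{-13}/\mu}$. By (16) and the inequality $2^{l/2}\ge1+l/3$, this sum is at most $g/(1-g^{1/3})$, which is at most $4g$ when $g\le1/4$. When $g>1/4$, the bound $4g$ on a probability is trivial. So (18) and $|\mathcal I|\le2k$ hold together with the stated probability. Assume both from now on.

*Step 4: Approximating a level set.* By homogeneity, take $\|\mathbf v\|_1=1$. We may assume that $\|\mathbf G\mathbf v\|_\infty\le1/(256k)$, since otherwise (15) is trivial. Thus
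$$\|\mathbf v+\mathbf H\mathbf v\|_\infty\le t_0/8.\tag{19}$$
Fix $r$. Draw $m_r$ indices $l$ independently with probabilities $|v_l|$, and let $\mathbf u\in\mathcal V_r$ be the average of the vectors $\operatorname{sgn}(v_l)\mathbf e_l$. Each $(\mathbf H\mathbf u)_j$ is an average of independent variables in $[-\mu,\mu]$ with mean $(\mathbf H\mathbf v)_j$.

Call user $i$ *exceptional* if $a_i(\mathbf H\mathbf u-\mathbf H\mathbf v)>t_r/4$. By Hoeffding's inequality and (16), the expected number of exceptional users is at most
$$2MD\exp\Big(-\frac{m_rt_r^2}{32\mu^2}\Big)\le2k\,e^{-(2r+1)L_D}\le\gamma_r.$$
Fix an outcome $\mathbf u$ with at most $\gamma_r$ exceptional users.

For every other user, (19) gives $|a_i(\mathbf H\mathbf u)-a_i(\mathbf v)|\le3t_r/8$. For such a user,
$$a_i(\mathbf v)>t_r\ \Longrightarrow\ i\in\mathcal U_r(\mathbf u)\ \Longrightarrow\ a_i(\mathbf v)>t_r/8.$$
Combining these implications with (18) gives
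$$|\{i\in\mathcal I:a_i(\mathbf v)>t_r\}|\le3\gamma_r+\sqrt\delta\,|\{i:a_i(\mathbf v)>t_r/8\}|.\tag{20}$$

*Step 5: Summation.* Every $a\ge0$ satisfies $a\le t_0+\sum_{r\ge0}t_r1_{\{a>t_r\}}$. For $a=a_i(\mathbf v)$, the terms with $r>R$ vanish, because (19) gives $a_i(\mathbf v)\le\mu+t_0/8<t_r$ for those terms. Also $\sum_{r:\,t_r<8a}t_r\le16a$. Hence (20) and (16) yield
$$\|\mathbf v\|_{\mathcal I}\le2kt_0+3\sum_rt_r\gamma_r+16\sqrt\delta\sum_ia_i(\mathbf v)\le\frac1{16}+\frac{21}{1024}+\frac1{32}<\frac18.$$
This proves (15). ∎

To pass from (15) to (8), fix $\mathbf v$ and $\xi>0$, and let $\mathbf z$ minimize $\frac12\|\mathbf X(\mathbf v+\mathbf z)\|_2^2+\xi\|\mathbf z\|_1$. Optimality gives $\|\mathbf G(\mathbf v+\mathbf z)\|_\infty\le\xi$. Comparison with $\mathbf z=\mathbf 0$ gives $\|\mathbf z\|_1\le\|\mathbf X\mathbf v\|_2^2/(2\xi)$. Applying (15) to $\mathbf v+\mathbf z$, we obtain
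$$\|\mathbf v\|_{\mathcal I}\le\|\mathbf v+\mathbf z\|_{\mathcal I}+\|\mathbf z\|_1\le\frac18\|\mathbf v\|_1+\frac{9\|\mathbf X\mathbf v\|_2^2}{16\xi}+256k\xi.$$
Taking the infimum over $\xi$ proves (8).

### B. Noise Stability

Let $\lambda=\sqrt{8L}$ and $\mathcal P=\{\mathbf z:\|\mathbf X^{\mathrm T}\mathbf z\|_\infty\le\lambda/2\}$. Šidák's inequality [23] states that a centered Gaussian vector lies in an intersection of symmetric slabs with probability at least the product of the individual probabilities. Hence
$$\Pr(\mathbf w\in\mathcal P)\ge(1-e^{-\lambda^2/8})^n=(1-k/n)^n\ge e^{-2k}.$$
The distance $f$ from $\mathbf w$ to $\mathcal P$ is a $1$-Lipschitz function of $\mathbf w$. By Gaussian concentration, it deviates from its mean by at least $x$ in a given direction with probability at most $e^{-x^2/2}$. The lower tail gives $\mathbb Ef\le2\sqrt k$. The upper tail then gives $f\le4\sqrt k$ except with probability $e^{-2k}$. On that event,
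$$\langle\mathbf w,\mathbf X\mathbf v\rangle\le\tfrac\lambda2\|\mathbf v\|_1+4\sqrt k\,\|\mathbf X\mathbf v\|_2\qquad\text{for all }\mathbf v.\tag{21}$$

### C. Proof of Theorem 3

With the stated probability, (8) holds for all admissible delays and (21) holds as well.

(a) For a nonzero null vector $\mathbf v$ of $\mathbf X$, inequality (8) gives
$$\|\boldsymbol\beta+\mathbf v\|_1\ge\|\boldsymbol\beta\|_1+\|\mathbf v\|_1-2\|\mathbf v_{\mathcal S}\|_1>\|\boldsymbol\beta\|_1.$$

(b) Put $\mathbf v=\widehat{\boldsymbol\beta}-\boldsymbol\beta$. Compare the lasso objective at $\widehat{\boldsymbol\beta}$ and at $\boldsymbol\beta$, and use (8), (21) and $\lambda\ge4$. This gives
$$\tfrac12\|\mathbf X\mathbf v\|_2^2\le\langle\mathbf w,\mathbf X\mathbf v\rangle+\lambda\big(2\|\mathbf v_{\mathcal S}\|_1-\|\mathbf v\|_1\big)\le-\tfrac\lambda4\|\mathbf v\|_1+49\lambda\sqrt k\,\|\mathbf X\mathbf v\|_2.$$
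Completing the square yields $\|\mathbf v\|_1\le2\cdot49^2k\lambda\le5000k\lambda$. Every missed user and every falsely detected user has a coordinate with $|v_j|\ge\theta$. This bounds the number of errors.

(c) The optimality conditions of the lasso give $\|\mathbf G\mathbf v\|_\infty\le\lambda+\|\mathbf X^{\mathrm T}\mathbf w\|_\infty$. Therefore $\|\mathbf v\|_\infty\le\|\mathbf G\mathbf v\|_\infty+\mu\|\mathbf v\|_1<\theta$, and no user is misclassified. ∎

# REFERENCES

[1] L. Applebaum, W. U. Bajwa, M. F. Duarte, and R. Calderbank, "Asynchronous code-division random access using convex optimization," arXiv:1101.1477.

[2] A. K. Fletcher, S. Rangan, and V. K. Goyal, "On-off random access channels: A compressed sensing framework," arXiv:0903.1022.

[3] Y. Chi, Y. Xie, and R. Calderbank, "Compressive demodulation of mutually interfering signals," arXiv:1303.3904.

[4] X. Chen, L. Liu, D. Guo, and G. W. Wornell, "Asynchronous massive access and neighbor discovery using OFDMA," arXiv:1706.09387.

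[5] J. Romberg and R. Neelamani, "Sparse channel separation using random probes," *Inverse Problems*, vol. 26, 2010.

[6] J. A. Tropp, "On the conditioning of random subdictionaries," *Appl. Comput. Harmon. Anal.*, vol. 25, 2008.

[7] E. J. Candès and Y. Plan, "Near-ideal model selection by $\ell_1$ minimization," *Ann. Statist.*, vol. 37, 2009.

[8] S. Chrétien and S. Darses, "Invertibility of random submatrices via tail-decoupling and a matrix Chernoff inequality," *Statist. Probab. Lett.*, vol. 82, 2012.

[9] A. Barg, A. Mazumdar, and R. Wang, "Random subdictionaries and coherence conditions for sparse signal recovery," arXiv:1303.1847.

[10] S. Ruetz and K. Schnass, "Submatrices with non-uniformly selected random supports and insights into sparse approximation," *SIAM J. Matrix Anal. Appl.*, vol. 42, 2021. Numbering follows arXiv:2012.02082.

[11] Z. Chen, Y. Zhang, Y. Ji, Z. Dong, and W. Liu, "A linear sparsity guarantee on random supports for subsampled unitary matrices," arXiv:2612.01557.

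[12] L. Goubin, C. Mauduit, and A. Sárközy, "Construction of large families of pseudorandom binary sequences," *J. Number Theory*, vol. 106, 2004.

[13] V. Shoup, *A Computational Introduction to Number Theory and Algebra*, 2nd ed. Cambridge University Press, 2009.

[14] W. M. Schmidt, *Equations over Finite Fields: An Elementary Approach*. Springer, 1976.

[15] S. Foucart, A. Pajor, H. Rauhut, and T. Ullrich, "The Gelfand widths of $\ell_p$-balls for $0<p\le1$," *J. Complexity*, vol. 26, 2010.

[16] H. Monajemi, S. Jafarpour, M. Gavish, Stat 330/CME 362 Collaboration, and D. L. Donoho, "Deterministic matrices matching the compressed sensing phase transitions of Gaussian random matrices," *Proc. Natl. Acad. Sci. USA*, vol. 110, 2013.

[17] R. Dudeja, S. Sen, and Y. M. Lu, "Spectral universality in regularized linear regression with nearly deterministic sensing matrices," *IEEE Trans. Inform. Theory*, vol. 70, 2024.

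[18] C. Kümmerle and D. G. Mixon, "Explicit restricted isometries with $k=m^{2/3-o(1)}$," arXiv:2611.14475.

[19] W. Burstein, A. Iosevich, and B. Krause, "Fourier ratio and restricted isometry via entropic descent," arXiv:2609.22568.

[20] M. Rudelson and R. Vershynin, "On sparse reconstruction from Fourier and Gaussian measurements," *Comm. Pure Appl. Math.*, vol. 61, 2008.

[21] I. Haviv and O. Regev, "The restricted isometry property of subsampled Fourier matrices," in *Proc. ACM-SIAM Symp. Discrete Algorithms*, 2016.

[22] P. C. Bellec, G. Lecué, and A. B. Tsybakov, "Slope meets Lasso: Improved oracle bounds and optimality," *Ann. Statist.*, vol. 46, 2018.

[23] Z. Šidák, "Rectangular confidence regions for the means of multivariate normal distributions," *J. Amer. Statist. Assoc.*, vol. 62, 1967.
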